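\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{theorem}
\newtheorem{theorem}{Proposition}

\newcommand{\dbar}{\bar{\partial}}
\newcommand{\wt}{\widetilde}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{On the completeness of the $\dbar$-dressing method\\ for heavenly equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hamiltonian $\dbar$-dressing scheme of Bogdanov and Konopelchenko is considered
for real data concentrated on the real axis. The dressing problem is shown to be uniquely
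solvable for all times of the hierarchy if the Hessian of the data has norm less than one.
This constant is optimal, and the $\tau$-function is the minimax of the action.
The main result is the converse: every real $C^\infty$ solution of the second heavenly
equation, analytic or not, coincides near any point with such a $\tau$-function.
Hence every smooth germ extends to a solution on $\R^4$ and to a solution of the whole
hierarchy. In contrast, the Cauchy problem has no smooth solution for a dense set of
Schwartz initial data.
\end{abstract}

\section{Introduction}
Real solutions of the second heavenly equation \cite{Plebanski}
\be
\Theta_{ty}-\Theta_{\tilde t x}-\Theta_{xy}^2+\Theta_{xx}\Theta_{yy}=0
\label{heavenly}
\ee
describe self-dual vacuum metrics of signature $(2,2)$. Bogdanov and Konopelchenko
\cite{BK} showed that the action of a Hamiltonian $\dbar$-problem, taken on its solution,
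satisfies (\ref{heavenly}) and the associated hierarchy \cite{Takasaki,DM}. They assumed
that the $\dbar$-problem is solvable, and did not determine which solutions of
(\ref{heavenly}) are obtained.

For analytic solutions the existence of dressing data is the content of Penrose's
construction \cite{Penrose}. But equation (\ref{heavenly}) is ultrahyperbolic, and its
smooth solutions need not be analytic. Local solutions of the linearized equation are
known to come from functions on the real twistor space \cite{Woodhouse}, while the lack of
a general twistor construction in the nonlinear case is noted in \cite{DW}. The closest
result is due to LeBrun and Mason \cite{LM}. They describe by holomorphic discs the smooth
self-dual conformal structures near the standard one on the whole of $S^2\times S^2$,
and their argument uses the compactness of the null surfaces. Mason \cite{Mason}
specialized this description to vacuum metrics and gave an action for the discs
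(see also \cite{AMS}).

Another approach is the formal inverse scattering transform of Manakov and Santini
\cite{MS}, which postulates eigenfunctions analytic in a half-plane of the spectral
variable. Such eigenfunctions were constructed for the Pavlov equation, whose Cauchy
problem was solved for small data \cite{GSW}. A similar construction was expected for the
heavenly equation \cite{GS}.

In this paper we prove that the dressing method yields the germs of \emph{all} smooth real
solutions of (\ref{heavenly}) (Proposition \ref{main}). No analyticity, smallness or global
hypothesis is imposed on the solution. The data belong to a class for which we first
establish solvability for all times (Propositions \ref{exist} and \ref{tau}), so every germ
extends to a global solution. We also show that the eigenfunctions postulated in \cite{MS}
do not exist for a dense set of initial data, and that the Cauchy problem for these data
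has no smooth solution (Proposition \ref{cauchy}).

\section{Dressing scheme on the real axis}
Let $J(a^1,a^2)=(-a^2,a^1)$. The Hamiltonian problem of \cite{BK} reads
$\dbar\bS=-J\nabla W(z,\bar z,\bS)$, where
$$
\bS=(S^1,S^2)=\bS_0+\wt{\bS},\qquad \bS_0=\sum_{n\ge1}\bt_nz^{n-1},
$$
and $\wt\bS$ decreases at infinity. The times $\bt_n=(t^1_n,t^2_n)$ will be real, with only
finitely many of them nonzero. We write $\bt_1=(x,y)$, $\bt_2=(t,\tilde t)$,
$\partial^i_n=\partial/\partial t^i_n$ and $\nabla_n=(\partial_n^1,\partial_n^2)$.

We take contour data $W=\delta(\im z)\,h(\re z,\bS)$, where $h(\lambda,u)$ is a real Schwartz
function on $\R\times\R^2$. We require $\bS(\bar z)=\overline{\bS(z)}$ and understand $\bS$ on
the contour as the mean of its two boundary values. The problem is then to find $\wt\bS$ in
the Hardy class (with exponent 2) of the upper half-plane such that
\be
\im\bS(\lambda)=J\nabla h\bigl(\lambda,\re\bS(\lambda)\bigr),\qquad\lambda\in\R ,
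\label{RH}
\ee
the gradient being taken in $u$. This is the boundary condition of \cite{Mason} in an affine
chart. In terms of $v=\im\bS\in L^2(\R;\R^2)$ one has
\be
\wt\bS(z)=\frac1\pi\int\frac{v(\lambda)\,d\lambda}{\lambda-z},\qquad
v=J\nabla h(\lambda,\bS_0+\cH v),
\label{int}
\ee
where $\cH v(\lambda)=\frac1\pi\,\mathrm{p.v.}\!\int v(\lambda')(\lambda'-\lambda)^{-1}d\lambda'$.
Recall that $\cH^*=-\cH$ and $\cH^2=-1$. Denote by $[h]$ the supremum over $(\lambda,u)$ of
the operator norm of the Hessian $\nabla^2h$. The contraction argument below is standard;
a scalar equation of the same type is solved in \cite{GSW}.

\begin{theorem}\label{exist}
If $[h]<1$, the problem (\ref{RH}) has exactly one solution for all values of the times.
The function $v$ is smooth in $\lambda$ and in the times, and all its derivatives decrease
rapidly in $\lambda$, locally uniformly in the times. The linearized problem has no nonzero
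solution of Hardy class (the Liouville property). For every $\kappa>1$ there are data with
$[h]<\kappa$ for which both uniqueness and the Liouville property fail.
\end{theorem}
\textbf{Proof.} The second equation in (\ref{int}) and its linearization are contractions
in $L^2$ with constant $[h]$. This gives existence, uniqueness and the Liouville property.
Since $\cH$ commutes with translations,
$$
\|v(\cdot+s)-v\|\le C|s|+[h]\,\|v(\cdot+s)-v\|,
$$
so $v$ belongs to the Sobolev space $H^1\subset L^\infty$. On this space the right-hand side
of the equation is a smooth map, with derivative $A\cH$, where $A=J\nabla^2h\in H^1$.
The inequality $\|q\|_\infty^2\le\|q\|\,\|q'\|$ shows that, in the norm $\|v\|+r\|v'\|$, the
operator $A\cH$ has norm at most $[h]+\sqrt r\,\|A'\|$. This is less than one for small $r$.
By the implicit function theorem, $v(\cdot+s)\in H^1$ depends smoothly on $s$ and on the
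times. Hence all derivatives of $\cH v$ are bounded, and rapid decrease follows from the
equation.

For the last statement identify $\R^2$ with $\C$, so that $J=\ii$. Let $a$ be the Hardy
function with $\im a=e^{-\lambda^2}$ on the axis. Then $\re a\sim-1/(\sqrt\pi\lambda)$ at
infinity, so $c=\re(a^2)/|a|^2$ is positive outside a bounded interval $I$. Let $\phi$ be
bounded and analytic in the upper half-plane, with $\re\phi=m\in C_0^\infty(\R)$ on the axis
and $m\ge M$ on $I$. Put $v=ae^{\phi}-\overline{ae^{-\phi}}$. Then
$$
\cH v=\ii\bigl(ae^{\phi}+\overline{ae^{-\phi}}\bigr),\qquad
\frac{|v|^2}{|\cH v|^2}=\frac{\cosh 2m-c}{\cosh 2m+c}.
$$
Thus $b=-\ii v/\overline{\cH v}$ is a Schwartz function, and $\sup|b|\le1+o(1)$ as
$M\to\infty$. Take $h=\frac12\re(\bar bu^2)\,\psi(|u|^{1/M})$, where $\psi$ is a cutoff equal
to one near zero. Then $[h]\le1+o(1)$, and $\nabla h=b\bar u$ for small $u$. At zero times,
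$sv$ solves (\ref{int}) for all small real $s$.\hfill$\square$

\section{$\tau$-function as the minimax of the action}
For our data the action of \cite{BK} is, up to the choice of orientation,
\be
\mathcal{A}(q)=\frac1\pi\int\Bigl(\frac12\,q\cdot J\cH q-h(\lambda,\bS_0+q)\Bigr)d\lambda,
\qquad q=\re\wt\bS .
\label{action}
\ee
The operator $J\cH$ is a self-adjoint involution of $L^2(\R;\R^2)$. Let $E_\pm$ be its
eigenspaces, and let $\{f,g\}=f_xg_y-f_yg_x$.

\begin{theorem}\label{tau}
If $[h]<1$, the function
\be
\Theta_h=\min_{q_+\in E_+}\;\max_{q_-\in E_-}\mathcal{A}(q_++q_-)
\label{minimax}
\ee
is defined and smooth for all times. The solution of (\ref{RH}) has the expansion
\be
\wt\bS\sim\sum_{n\ge1}z^{-n}J\nabla_n\Theta_h,\qquad z\to\infty,\quad\im z\ge0,
\label{repr}
\ee
and $\Theta_h$ satisfies the heavenly equation hierarchy
\be
\partial^i_{m+1}\partial^j_n\Theta-\partial^j_{n+1}\partial^i_m\Theta
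+\{\partial^i_m\Theta,\partial^j_n\Theta\}=0 .
\label{hier}
\ee
\end{theorem}
\textbf{Proof.} The equation $J\cH q=\nabla h$ for critical points is (\ref{int}) with
$q=\cH v$. As $[h]<1$, the action is strongly convex along $E_+$ and strongly concave along
$E_-$. So the critical point is a saddle point, and the critical value equals
(\ref{minimax}). By stationarity,
$$
J\nabla_n\Theta_h=-\frac1\pi\int\lambda^{n-1}J\nabla h\,d\lambda
=-\frac1\pi\int\lambda^{n-1}v\,d\lambda,
$$
which gives (\ref{repr}).

The rest follows \cite{BK}. Any time derivative of $\bS$ satisfies
$\im\partial\bS=A\re\partial\bS$ on the axis, and $\operatorname{tr}A=0$. Therefore
$\det(\partial^i_m\bS,\partial^j_n\bS)$ is real on the axis. By reflection it is an entire
function of polynomial growth, so its expansion has no negative powers of $z$.
The coefficient of $z^{-2}$ is (\ref{hier}).\hfill$\square$\\

Equation (\ref{heavenly}) is the case $m=n=1$, $i=1$, $j=2$.

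\section{An auxiliary linear $\dbar$-problem}
To invert the scheme we need holomorphic functions for a complex structure which is
integrable only in a wedge, and they must be smooth up to the edge. The boundary versions of
the Newlander--Nirenberg theorem in \cite{Catlin,HJ,GG} require at least a $C^2$ boundary,
so we prove a suitable statement. We use H\"ormander's weighted estimate \cite{Hormander}
and Dufresnoy's idea of solving on shrinking neighbourhoods \cite{Dufresnoy}. These
neighbourhoods carry no integrable structure, so exact solutions are replaced by
least-squares ones.

Let $\rho_i$ be finitely many smooth real functions of $Z\in\C^n$, and let
$$
\rho=\max_i\rho_i,\qquad K=\{\rho\le0\},\qquad U_\delta=\{\rho<\delta\}.
$$
We assume that $U_1$ is bounded and that every $\rho_i$ is strictly plurisubharmonic near
its closure. A family of smooth functions, depending on a parameter $\varepsilon\to0$, is
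called \emph{small} if it tends to zero with all derivatives on compact sets. It is called
\emph{negligible} if all the quantities
$\sup_{0<\delta\le1}\delta^{-m}\|\cdot\|_{C^k(U_\delta)}$ are finite and tend to zero.
Consider the vector fields
\be
X_j=\frac{\partial}{\partial\bar Z^j}+\sum_l\mu_{jl}\frac{\partial}{\partial Z^l},
\qquad [X_j,X_k]=\sum_lN_{jkl}\frac{\partial}{\partial Z^l}.
\label{X}
\ee

\begin{theorem}\label{aux}
Let $\mu_{jl}$ and $\alpha_j$ be small, and let $N_{jkl}$ and $X_j\alpha_k-X_k\alpha_j$ be
negligible. Then for sufficiently small $\varepsilon$ there are functions $g_0,g_1,\dots$,
each smooth near $K$, with the following properties. For every derivative $D$ of any order,
$\sum_s\sup_K|Dg_s|$ is finite and tends to zero with $\varepsilon$. The sum $g=\sum g_s$
satisfies $X_jg=\alpha_j$ in the interior of $K$.
\end{theorem}
\textbf{Proof.} Put $Tg=(X_jg)$ and $T_1\gamma=(X_j\gamma_k-X_k\gamma_j)_{j<k}$, so that
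$T_1Tg=N\partial g$. Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,1]$ and
$\chi'=1$ on $[2,\infty)$. For $0<\delta\le1/4$ let
$$
\varphi=|Z|^2+\delta^{-5}\sum_i\chi(\rho_i/\delta),\qquad
\Lambda=\delta^{-6}\sum_i\chi'(\rho_i/\delta).
$$
Then $\varphi=|Z|^2$ on $U_\delta$, $\Lambda\ge\delta^{-6}$ outside $U_{2\delta}$, and
$|\nabla\varphi|\le C\delta^{-6}$. Unlabelled norms and adjoints refer to
$L^2(U_{4\delta},e^{-\varphi})$. The constants $c,C>0$ do not depend on $\delta$ or
$\varepsilon$.

\emph{The basic estimate.} For $\gamma\in C_0^\infty(U_{4\delta})$ integration by parts gives
$$
\|T^*\gamma\|^2+\|T_1\gamma\|^2=\sum_{j,k}\|X_j\gamma_k\|^2
+\re\sum_{j,k}\bigl([X_k,X_j^*]\gamma_j,\gamma_k\bigr),
$$
where $X_j^*=-\bar X_j+\bar X_j\varphi-\dv\bar X_j$. Write
$[X_k,\bar X_j]=\sum_l(a^l_{kj}\bar X_l+b^l_{kj}X_l)$. Then
$$
[X_k,X_j^*]=\varphi_{kj}+\sum_l(a^l_{kj}X_l^*-b^l_{kj}X_l)+c_{kj},\qquad
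\varphi_{kj}:=X_k\bar X_j\varphi-\sum_la^l_{kj}\bar X_l\varphi .
$$
The coefficients $a^l_{kj}$, $b^l_{kj}$, $c_{kj}$ are small and independent of $\varphi$.
After moving $X_l^*$ to the second factor, the terms other than $\varphi_{kj}$ contribute at
most $o(1)(\sum\|X_j\gamma_k\|^2+\|\gamma\|^2)$. For real $f$ we have
$$
\chi(f)_{kj}=\chi'(f)f_{kj}+\chi''(f)\,X_kf\,\overline{X_jf},
$$
and $(\rho_i)_{kj}$ tends uniformly to the Levi matrix of $\rho_i$. Hence, for small
$\varepsilon$,
\be
c\int(1+\Lambda)|\gamma|^2e^{-\varphi}\le\|T^*\gamma\|^2+\|T_1\gamma\|^2 .
\label{basic}
\ee

\emph{One correction.} For $u\in H^1_0(U_{4\delta})$ the unweighted norms satisfy
$\|\partial u\|_{L^2}=\|\dbar u\|_{L^2}\le2\|Tu\|_{L^2}$. So, given a smooth square integrable
$\gamma$ on $U_{4\delta}$, the functional $\|\gamma-Tg\|^2+\delta^2\|g\|^2$ has a minimizer
$g\in H_0^1(U_{4\delta})$. With $\gamma'=\gamma-Tg$ we obtain
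\be
T^*\gamma'=\delta^2g,\quad\|\gamma'\|\le\|\gamma\|,\quad
\|g\|\le\delta^{-1}\|\gamma\|,\quad\|\partial g\|\le C\delta^{-7}\|\gamma\| .
\label{min}
\ee
The first relation is the Euler--Lagrange equation; it is elliptic, so $g$ is smooth. The
next two follow by comparison with $g=0$, and the last one by taking $u=e^{-\varphi/2}g$.

Let $\theta_0$ be a cutoff equal to one on $U_{2\delta}$, supported in $U_{3\delta}$, with
$|\nabla\theta_0|\le C/\delta$, and put $\theta=\theta_0^2$. On the support of $\nabla\theta$,
for any $r>0$,
$$
|\nabla\theta|^2\le C\delta^{-2}\theta\le r\Lambda\theta^2+C^2\delta^2/r .
$$
Apply (\ref{basic}) to $\theta\gamma'$ and fix $r$ so small that the term with $\Lambda$ is
absorbed by the left-hand side. Using (\ref{min}), we get
\be
\|\gamma'\|_{L^2(U_\delta)}\le C\delta\|\gamma\|+C\|\theta\,T_1\gamma'\| .
\label{step}
\ee

\emph{Iteration.} Let $\delta_s=4^{-s}\delta_0$ and $G_s=U_{4\delta_s}$. Start with
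$\gamma^0=\alpha$, let $g_s$ be the minimizer for $\gamma^s$ and $\delta_s$, and put
$\gamma^{s+1}=\gamma^s-Tg_s$. On $G_s$ we have
$T_1\gamma^{s+1}=T_1\alpha-\sum_{i\le s}N\partial g_i$. So, by (\ref{min}) and (\ref{step}),
the numbers $a_s=\|\gamma^s\|_{L^2(G_s)}$ satisfy
\be
a_{s+1}\le C\delta_sa_s+C\sup_{G_s}|T_1\alpha|
+C\sup_{G_s}|N|\sum_{i\le s}\delta_i^{-7}a_i .
\label{rec}
\ee
Fix $\delta_0$ with $C\delta_0\le1/4$. Below, $o(1)$ is a finite quantity, independent of $s$,
which tends to zero with $\varepsilon$. For small $\varepsilon$, negligibility gives
$a_{s+1}\le\frac12\max_{i\le s}a_i+o(1)$, so $\sup a_s=o(1)$. Substituting this in
(\ref{rec}), we get $a_{s+1}\le C\delta_sa_s+o(1)\delta_s^m$ for every $m$. Since
$4^mC\delta_s\le1/2$ for large $s$, it follows that $a_s\le o(1)\delta_s^m$ for every $m$.
By (\ref{min}) the same is true of $\|g_s\|_{L^2(G_{s+1})}$.

On $G_{s+1}$ the weights of the steps $s-1$ and $s$ both equal $|Z|^2$. Hence, with the
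adjoint taken for this fixed weight,
$$
(T^*T+\delta_s^2)g_s=\delta_{s-1}^2g_{s-1}\quad(s\ge1),\qquad
(T^*T+\delta_0^2)g_0=T^*\alpha .
$$
The distance from $G_{s+1}$ to the complement of $G_s$ is at least $c\delta_s$, so each
interior elliptic estimate costs a fixed power of $\delta_s^{-1}$. By induction on $k$,
$$
\|g_s\|_{H^{2k}(G_{s+k+1})}\le o(1)\delta_s^m\qquad\mbox{for all }k,m .
$$
The Sobolev inequality gives the same bounds for $\sup_K|Dg_s|$. Finally, $a_s\to0$ implies
$Tg=\alpha$ in the interior of $K$.\hfill$\square$

\section{Completeness of the dressing method}
Let $\Theta$ be a real solution of (\ref{heavenly}) and $p=(\bt_1,\bt_2)$. The equation implies
that the Lax operators
\be
L_1=\partial_t-z\partial_x-\{\cdot,\Theta_x\},\qquad
L_2=\partial_{\tilde t}-z\partial_y-\{\cdot,\Theta_y\}
\label{Lax}
\ee
commute and span the kernel of the closed decomposable two-form
$$
\Omega=(dx+z\,dt)\wedge(dy+z\,d\tilde t)+dt\wedge d\Theta_x+d\tilde t\wedge d\Theta_y .
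$$
Throughout this section $d$ acts on the variables $p$ only.

\begin{theorem}\label{main}
Let $\Theta$ be a real $C^\infty$ solution of (\ref{heavenly}) near a point $p_0\in\R^4$, and
let $0<\kappa\le1$. There is a real Schwartz function $h$ with $[h]<\kappa$ such that
$\Theta=\Theta_h$ near $p_0$, the higher times being zero.
\end{theorem}
\textbf{Proof.} We construct Darboux coordinates $\bS$ for $\Omega$ which are analytic in the
upper half-plane and smooth up to the real axis, including $z=\infty$. The data are then read
off from their boundary values.

A shift of $u$ by $\bS_0(\lambda;p_0)$ reduces the problem to $p_0=0$. The transformation
$$
\Theta\to\varepsilon\,\Theta(\varepsilon\bt_1,\varepsilon^4\bt_2),\qquad
h\to\varepsilon^{-2}h(\varepsilon^{-3}\lambda,\varepsilon u)
$$
preserves (\ref{heavenly}), the relation $\Theta=\Theta_h$ and the number $[h]$. We may
therefore replace $\Theta$ by a small family of solutions, defined on balls whose radii tend
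to infinity. It is enough to prove the statement for one value of $\varepsilon$.

We pass to the closed unit disc $\bar D$ by $\zeta=(z-\ii)/(z+\ii)$, so that $z=\infty$ becomes
$\zeta=1$. On the real axis we write $\lambda=\tan\vartheta$; then
$1-\zeta=2e^{\ii\vartheta}\cos\vartheta$. Put
$$
\beta=1-|\zeta|^2,\qquad w_0=\bt_1+\ii\bt_2,\qquad
\sigma_0=(1-\zeta)\bS_0=w_0-\zeta\bar w_0,
$$
$$
\hat\Omega=(1-\zeta)^2\Omega,\qquad V_0=\partial_{\bar\zeta},\qquad
V_a=\tfrac{\ii}{2}(1-\zeta)L_a\quad(a=1,2).
$$
The three fields commute, and $V_a$, $\hat\Omega$ are polynomial in $\zeta$. For $\Theta=0$,
$$
V_a=\partial/\partial\bar w_0^a+\zeta\,\partial/\partial w_0^a,\qquad
\hat\Omega=d\sigma_0^1\wedge d\sigma_0^2 .
$$
We work in the ball $|p|\le R+3$, where $R$ is an absolute constant chosen in Step 3.
\emph{Flat} means vanishing to infinite order.

\medskip
\emph{Step 1. Real eigenfunctions.} For real $\lambda$, including $\infty$, the fields
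$\cos\vartheta\,L_a$ are real and define a foliation close to a linear one. Its leaves are
transversal to the plane $n=0$, where $n=\bt_2\cos\vartheta-\bt_1\sin\vartheta$. Let
$u=(u^1,u^2)$ be constant on the leaves and equal to $\bS_0$ on this plane.

Near $\lambda=\infty$ we make another choice. With $\nu=1/\lambda$, we prescribe on the
transversal $\bt_1=0$ the values
$$
\nu u=\phi+\nu^4(0,r),\qquad\phi=\bt_2+\nu^2J\nabla_1\Theta+\nu^3J\nabla_2\Theta .
$$
On this transversal $\nu^2\Omega=(1+\nu^2(\Theta_{x\tilde t}-\Theta_{yt}))\,dt\wedge d\tilde t$,
which differs from $d\phi^1\wedge d\phi^2$ by $\nu^4$ times a small form. So the condition
\be
du^1\wedge du^2=\Omega
\label{realD}
\ee
on $\bt_1=0$ says that $\phi^1_tr_{\tilde t}-\phi^1_{\tilde t}r_t$ equals a given small
function. We take for $r$ the solution vanishing at $\tilde t=0$, which is small. Both sides
of (\ref{realD}) are closed and annihilated by $L_1,L_2$, so (\ref{realD}) holds everywhere.
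Expanding the equations $L_au=0$ in powers of $\nu$, we find
\be
u=\bS_0+\nu J\nabla_1\Theta+\nu^2u_2+O(\nu^3),\qquad
u_2=J\nabla_2\Theta\quad\mbox{on }\bt_1=0 .
\label{exp}
\ee

Glue the two choices by a partition of unity in $\lambda$. Then $\sigma=(1-\zeta)u$ is smooth
on the circle $|\zeta|=1$, and $\sigma-\sigma_0=\sum c_k(p)\zeta^k$ is small. Extend this
series into the disc by multiplying each term with $k<0$ by $\psi(|k|(1-|\zeta|))$, where
$\psi=1$ near zero and $\psi=0$ beyond $1/2$. The extension is small, and $V_0\sigma$ is flat
on the circle. A function which vanishes on an arc, and whose $\bar\zeta$-derivative is flat
there, is itself flat there. Consequently
\be
\begin{array}{l}
V_j\sigma\ \mbox{ is flat on }|\zeta|=1\quad(j=0,1,2),\\[2pt]
\hat\Omega-d\sigma^1\wedge d\sigma^2\ \mbox{ is flat at }\zeta=1,
\end{array}
\label{flat}
\ee
and all these expressions are small.

\medskip
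\emph{Step 2. A complex structure on a wedge.} As in \cite{LM}, we collapse the real leaves.
We do it by means of the map $Z=(Z^0,Z^1,Z^2)=(\zeta,\sigma)$. Since $u$ is real,
$\eta=\sigma+\zeta\bar\sigma$ vanishes on the circle. Thus $w=\eta/\beta$ is smooth up to the
circle, $w-w_0$ is small, and $\sigma=w-\zeta\bar w$. So $(\zeta,w)$ may be used as coordinates
in place of $(\zeta,p)$. The map $Z$ takes the set $|\zeta|<1$, $|w|<R+2$ diffeomorphically
onto the wedge $|\eta|<(R+2)\beta$ in $\C^3$, which does not depend on $\varepsilon$.

Consider the matrix $M_{jk}=V_j\bar Z^k$. We have $M_{00}=1$ and $M_{a0}=0$. On the circle
$\bar\sigma=-\bar\zeta\sigma$, so $M_{ab}$ vanishes there, and $M_{ab}/\beta-\delta_{ab}$ is
small. Hence $\beta M^{-1}$ is smooth, with bounds uniform in $\varepsilon$. The fields
$X_j=\sum_k(M^{-1})_{jk}V_k$ have the form (\ref{X}), with $\mu_{j0}=0$ and
$\mu_{ja}=X_j\sigma^a$. By (\ref{flat}), the functions $\mu_{ja}(\zeta,w)$ are small and flat
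on the circle.

Multiply $\mu$ by a cutoff in $w$, equal to one for $|w|\le R$ and to zero for $|w|\ge R+1$,
and extend it by zero to $\C^3$. The derivatives of $w$ with respect to $Z$ grow at most like
powers of $1/\beta$. So the extension is smooth and small on $\C^3$, and it vanishes for
$|\zeta|\ge1$. The fields $V_j$ commute, so $N=0$ for $|\eta|<R\beta$. Thus
\be
\operatorname{supp}N\subset\{\beta\ge0,\ |\eta|\ge R\beta\}.
\label{supp}
\ee

\medskip
\emph{Step 3. Analytic eigenfunctions.} On $\C^3$ consider the functions
$$
\rho_0=|\zeta|^2+|\sigma|^2/r_0^2-2,\qquad\rho_\ell=|\eta|^2-\beta+c_0\,\ell(\eta),
$$
where $\ell$ runs over the eight forms $\pm\re\eta^a$, $\pm\im\eta^a$. At $\sigma=0$ the Levi
form of $|\eta|^2-\beta$ is $|d\zeta|^2+(1+|\zeta|^2)|d\sigma|^2$. So we can fix $r_0,c_0>0$
for which the assumptions of Section 4 hold. We put $R=4/c_0$.

On $U_\delta$ one has $c_0|\eta|/2<\beta+\delta$. Hence $0\le\beta<\delta$ on the part of the
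set (\ref{supp}) lying in $U_\delta$. By Taylor's formula, any small function supported in the
set (\ref{supp}) is negligible. In particular, $N$ is negligible. Moreover, for a fixed
$r_1>0$ the interior of $K$ contains the image of $|\zeta|<1$, $|w|<r_1$, because there
$\rho_\ell\le\beta(r_1^2-1+c_0r_1)$ and $|\sigma|\le2r_1$.

The correction to $\sigma$ must not change its expansion at $\zeta=1$. To ensure this we use
$$
E(\zeta)=\prod_{k\ge1}\Bigl(1+\frac{\varepsilon_k}{1-\zeta}\Bigr)^{-1},\qquad
0<\varepsilon_k<2^{-k}.
$$
This function is analytic and nonzero in $D$. It satisfies $|E|\le1$ and
$E=O(|1-\zeta|^m)$ for every $m$, while $E'/E$ and its derivatives grow at most like powers of
$1/|1-\zeta|$. So $E$ is smooth on $\bar D$ and flat at $\zeta=1$.

Division by $1-\zeta$ preserves the space of functions in $C_0^\infty(\C^3)$ which vanish for
$|\zeta|\ge1$. We can therefore choose $\varepsilon_k$ successively so that the $k$-th factor
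changes the partial product for $\mu/E$ by less than $2^{-k}\varepsilon$ in the norm of
$C^{k+\lceil1/\varepsilon\rceil}$. Then $\mu/E$, extended by zero, is smooth and small.

Fix $a$ and put $\alpha_j=\mu_{ja}/E$. Since $X_jE=0$, we have
$X_j\alpha_k-X_k\alpha_j=N_{jka}/E$. This function is small and supported in the set
(\ref{supp}), hence negligible. Proposition \ref{aux} gives $g^a$ with $X_jg^a=\alpha_j$.
As a function of $\zeta\in\bar D$ and $|p|\le r_1/2$, it is smooth and small. The functions
$$
f^a=\sigma^a-Eg^a
$$
satisfy $V_jf^a=0$, and $f-\sigma$ is flat at $\zeta=1$. From now on \emph{small} refers only
to derivatives in $p$, uniformly in $\zeta\in\bar D$. In this sense $f-\sigma_0$ is small,
because $|E|\le1$.

\medskip
\emph{Step 4. Hamiltonian normalization.} The form $\Delta=\hat\Omega-df^1\wedge df^2$ is
closed, small, analytic in $\zeta$ and flat at $\zeta=1$. Put $F=f^1+\ii f^2$. Since $V_aF=0$,
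we have $dF\wedge\Delta=0$. We shall solve the equation
\be
dF\wedge dG=\Delta .
\label{G}
\ee

The functions $P=w_0^1+\ii w_0^2$ and $Q=\bar w_0^1+\ii\bar w_0^2$ identify $\R^4$ with $\C^2$,
and $F-(P-\zeta Q)$ is small. So for every $\zeta\in\bar D$, \emph{including the points of the
circle}, $(F,Q)$ are coordinates near $p=0$, and they cover a fixed bidisc $|F|,|Q|<3r_2$.
The form $\Delta$ is divisible by $dF$. The homotopy formula for the retraction
$(F,Q)\to(F,sQ)$, $0\le s\le1$, therefore gives
$$
\Delta=m(F,\bar F)\,dF\wedge d\bar F+dF\wedge dG_1,\qquad G_1|_{Q=0}=0 .
$$
Let $\psi(P)$ be a cutoff on the plane $Q=0$, equal to one for $|P|\le3r_2/2$ and to zero for
$|P|\ge2r_2$. Let $G_0(F,\bar F)$ be the Cauchy transform of $\psi m$ in the variable $F$, so
that $\partial G_0/\partial\bar F=m$ for $|F|<r_2$. Then $G=G_0+G_1$ solves (\ref{G}) for
$|F|,|Q|<r_2$. These operations are linear in $\Delta$ and smooth in $\zeta$. Hence $G$ is
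smooth, small and flat at $\zeta=1$.

We claim that $G$ is analytic in $\zeta$ for fixed $p$. On the plane $Q=0$,
$$
G(P)=\frac1{2\pi\ii}\iint_{Q'=0}\frac{\psi(P')\,\Delta(P')}{F(P')-F(P)},\qquad
|F(P')-F(P)|\ge\tfrac12|P'-P| ,
$$
and the integrand is analytic in $\zeta$. So $\partial_{\bar\zeta}G=0$ on this plane.
Differentiating (\ref{G}) at fixed $p$, we get $dF\wedge d(\partial_{\bar\zeta}G)=0$. Thus
$\partial_{\bar\zeta}G$ is constant on the discs $F=\mathrm{const}$. Each of them meets the
plane $Q=0$, and the claim follows.

Now put $\hat\bS=(f^1-\ii G,\;f^2+G)$ and $\bS=\hat\bS/(1-\zeta)$. By (\ref{G}),
\be
d\hat S^1\wedge d\hat S^2=\hat\Omega,\qquad dS^1\wedge dS^2=\Omega .
\label{Darboux}
\ee
On a fixed ball around $p=0$, the function $\hat\bS$ is analytic in $D$ and smooth on $\bar D$.
The difference $\hat\bS-\sigma_0$ is small, and $\hat\bS-\sigma$ is flat at $\zeta=1$. Hence
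$\bS$ has the expansion (\ref{exp}), with $\nu=1/z$, in the closed upper half-plane. In
particular, $\bS-\bS_0$ is of Hardy class.

\medskip
\emph{Step 5. The data.} For $|\vartheta|\le\pi/2$ write
$$
\bS\cos\vartheta=\tfrac12e^{-\ii\vartheta}\hat\bS=U+\ii Y
$$
with real $U$ and $Y$. The function $Y$ is small and flat at $\vartheta=\pm\pi/2$. The map
$p\to(U,n)$ is close to a rotation, so it gives coordinates covering a fixed product of discs
$|U|,|n|<r_3$. By (\ref{Darboux}), the real fields $\cos\vartheta\,L_a$ annihilate $U$ and $Y$.
Therefore $Y=Y(\vartheta,U)$. The form $\Omega$ is real on the axis, and the imaginary part of
(\ref{Darboux}) reads $\dv_UY=0$. So $Y=J\nabla_Uk$ with $k(\vartheta,0)=0$, where $k$ is small
and flat at $\vartheta=\pm\pi/2$.

Take a cutoff $\psi(U)$ supported in $|U|<r_3$ and equal to one for $|U|\le r_3/2$, and define
\be
h(\lambda,u)=\frac{(\psi k)(\vartheta,u\cos\vartheta)}{\cos^2\vartheta},\qquad
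\lambda=\tan\vartheta .
\label{data}
\ee
This function is supported in $|u|\le r_3\sqrt{1+\lambda^2}$, and its derivatives decrease
rapidly in $\lambda$. So it is a Schwartz function. Its Hessian equals that of $\psi k$, so
$[h]<\kappa$ for small $\varepsilon$. For $p$ near zero we have $|U|<r_3/2$ for all
$\vartheta$, and $\bS$ satisfies (\ref{RH}). By uniqueness, $\bS$ is the solution given by
Proposition \ref{exist}.

Comparing (\ref{repr}) with (\ref{exp}), we get $\nabla_1\Theta_h=\nabla_1\Theta$ near zero and
$\nabla_2\Theta_h=\nabla_2\Theta$ on $\bt_1=0$. So $\Theta_h-\Theta$ is a constant. To remove
it, add to $h$ a term $b(\lambda)\psi(u/M)$ with $b\in C_0^\infty(\R)$. For large $M$ this
preserves the inequality $[h]<\kappa$ and the solution $\bS$ near $p=0$, and it changes the
action by $-\frac1\pi\int b\,d\lambda$.\hfill$\square$\\

The data are not unique, since the cutoff in (\ref{data}) is arbitrary. Proposition
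\ref{main} has the following consequences, which make no reference to the dressing method.

\begin{theorem}\label{cor}
Every germ of a real $C^\infty$ solution of (\ref{heavenly}) is the germ of a smooth solution
on the whole of $\R^4$. This solution can be chosen so that it extends to a solution of the
hierarchy (\ref{hier}) for all times, and so that it is a limit in $C^\infty(\R^4)$ of
real-analytic solutions of (\ref{heavenly}).
\end{theorem}
\textbf{Proof.} Take $\Theta_h$ from Proposition \ref{main}. By Proposition \ref{tau}, only
the approximation remains to be shown. With a cutoff $0\le\psi\le1$, equal to one near zero,
put
$$
h_s(\lambda,u)=\frac{\psi(s\lambda)}{2\pi}\int_{\R^2}h(\lambda,u+sa)\,e^{-|a|^2/2}\,da .
$$
Then $[h_s]\le[h]$. Treating $s$ as one more parameter in the proof of Proposition
\ref{exist}, we see that $\Theta_{h_s}\to\Theta_h$ in $C^\infty$ as $s\to0$. For $s\ne0$ the
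data have compact support in $\lambda$, are entire in $u$, and are bounded with their
derivatives when $\im u$ is bounded. So (\ref{int}) is an analytic equation in $H^1$, and
$\Theta_{h_s}$ is real-analytic by the analytic implicit function theorem.\hfill$\square$

\section{Dressing data and Cauchy data}
The data $h$ and the initial value $\Theta_0=\Theta|_{\tilde t=0}$ are both functions of three
variables, and the scheme of \cite{MS} passes formally from initial values to dressing data.
Every small $h$ gives a solution. We now show that this is false for small $\Theta_0$.
The construction adapts Nirenberg's non-embeddable CR structure \cite{Nirenberg} (see also
\cite{JT}) to Hamiltonian perturbations.

We use the following theorem of Catlin \cite{Catlin} and Hanges--Jacobowitz \cite{HJ} (see
also Theorem 1.2 of \cite{GG}). A formally integrable almost complex structure, $C^\infty$ up
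to a smooth strictly pseudoconvex boundary, has holomorphic coordinates near each boundary
point, and they are $C^\infty$ up to the boundary.

\begin{theorem}\label{cauchy}
The real Schwartz space on $\R^3$ contains a dense set of compactly supported functions
$\Theta_0(x,y,t)$, each of which has a point $p_0$ with the following properties.

(i) Every $C^1$ solution of $L_1f=0$, $z=\ii$, defined near $p_0$, has $df(p_0)=0$.

(ii) No real solution of (\ref{heavenly}) with $\Theta|_{\tilde t=0}=\Theta_0$ is $C^\infty$ in
a neighbourhood of $(p_0,0)$ in the half-space $\tilde t\ge0$.
\end{theorem}
\textbf{Proof.} The Lewy operator $L_0=\partial_t-\ii\partial_x-x\partial_y$ annihilates
$$
\xi=x+\ii t,\qquad\eta=y+\tfrac12xt+\tfrac{\ii}4|\xi|^2,
$$
and $df\wedge d\xi\wedge d\eta=(L_0f)\,dt\wedge dx\wedge dy$. The fibre of $\eta$ over a point
of the upper half-plane is a closed curve $C_\eta$, on which $|\xi|^2=4\im\eta$. Take disjoint
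closed discs $D_n$ in the open upper half-plane, converging to zero, and nonzero smooth
functions $q_n\ge0$ supported in their interiors. Let $q_n$ tend to zero so fast that
$q=\sum q_n(\eta)$ is smooth on $\R^3$; it is then flat at the origin. Put
\be
\Theta_0=-\frac{x^3}6+\int_0^xq\,dx,\qquad\mbox{so that}\quad L_1=L_0-\{\cdot,q\}.
\label{bad}
\ee

Let $L_1f=0$ near the origin. For $P=\xi$ or $P=\eta$ put $I(\eta)=\oint_{C_\eta}Pf\,d\xi$.
For any disc or rectangle $B$ in a small upper half-disc, Stokes' theorem gives
$$
\oint_{\partial B}I\,d\eta=\pm\int_{\eta^{-1}(B)}P\,\{f,q\}\,dt\,dx\,dy .
$$
By Morera's theorem $I$ is analytic outside the discs $D_n$. It tends to zero on the real
axis, so it vanishes on this connected set. Taking $B=D_n$ and integrating by parts, we get
$\int q_n(\eta)\{P,f\}\,dt\,dx\,dy=0$ for all large $n$. The supports of the nonnegative
functions $q_n(\eta)$ shrink to the origin, so $\{P,f\}(0)=0$. The two choices of $P$ give
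$f_y(0)=f_x(0)=0$, and then $f_t(0)=0$ by the equation. This proves (i) for (\ref{bad}).

Suppose that a solution as in (ii) exists. At $z=\ii$ the commuting fields (\ref{Lax}) define
an integrable almost complex structure on $\tilde t\ge0$. The Levi form of the boundary at the
origin depends only on the third-order jet of $\Theta_0$. So it is the same as for the solution
$-x^3/6$. For that solution $\xi$ and $\eta'=\eta+\ii\tilde t$ are holomorphic coordinates, and
$\tilde t>0$ is the strictly pseudoconvex domain $\im\eta'>|\xi|^2/4$. The theorem quoted above
gives holomorphic coordinates, smooth up to $\tilde t=0$. Their restrictions to the boundary
solve $L_1f=0$, and their differentials cannot both vanish. This contradicts (i).

Both properties are local and are preserved by the symmetry
$\Theta\to\varepsilon^{-2}\Theta(\varepsilon p)$. Under this scaling the function (\ref{bad})
tends to zero in $C^\infty$. Multiplying it by a fixed cutoff, we obtain arbitrarily small
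compactly supported examples. A translate of such an example can be added to any compactly
supported function, away from its support. This proves density.\hfill$\square$\\

Thus, for these initial data, there is no pair of eigenfunctions with $\{S^1,S^2\}=1$ at
$z=\ii$, even locally. The difference from the Pavlov equation is one of dimension. There the
Lax equation at non-real $z$ is a Beltrami equation in the plane \cite{GSW}, which always has
local solutions. Here it is a tangential Cauchy--Riemann equation in $\R^3$.

\section{Conclusion}
Formula (\ref{minimax}), with Schwartz data satisfying $[h]<1$, gives the general smooth real
local solution of the heavenly equation. Each function it gives is a global solution of the
hierarchy.

Several questions remain open. Propositions \ref{exist} and \ref{tau} carry over to $2N$
components with the same proofs, but Step 4 of Proposition \ref{main} uses two components, so
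completeness for the multicomponent Hamiltonian equations needs another argument.
Proposition \ref{main} concerns germs, and we have not characterized the solutions on $\R^4$
which equal $\Theta_h$ everywhere. Finally, Proposition \ref{cauchy} does not exclude solutions
of the Cauchy problem which have low regularity at $\tilde t=0$.

\end{document}
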